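\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\he}{H_{\mathrm{\acute{e}t}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Bass's conjecture and reductive groups]{Bass's conjecture and finiteness properties of reductive groups over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for all reductive groups of classical type over finitely generated fields of any dimension, the conjectures on forms with good reduction and on the global-to-local map follow from the motivic Bass conjecture with finite coefficients. The proof rests on two unconditional reduction theorems. For function fields of threefolds over finite fields, we also prove that the conjecture for spinor groups is equivalent to the finiteness of $CH^2/2$.
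\end{abstract}

\maketitle

\section{Introduction}\label{S-Intro}

Let $K$ be an infinite finitely generated field. A set $V$ of discrete valuations of $K$ is {\it divisorial} if it is the set of prime divisors of a normal scheme of finite type over $\Z$ with function field $K$. For $v \in V$, we write $K_v$, $\cO_v$ and $K^{(v)}$ for the completion, its valuation ring and the residue field. A reductive $K$-group (always connected) has {\it good reduction} at $v$ if over $K_v$ it extends to a reductive $\cO_v$-group scheme. In \cite{RR}, A.~Rapinchuk and I.~Rapinchuk put forward the following conjectures for a reductive $K$-group $G$ and a divisorial set $V$, the first one in good characteristic.

\vskip2mm

\noindent {\bf Conjecture 1.} {\it Up to $K$-isomorphism, only finitely many inner forms of $G$ have good reduction at every $v \in V$.}

\vskip2mm

\noindent {\bf Conjecture 2.} {\it The map $H^1(K,G) \to \prod_{v \in V} H^1(K_v,G)$ has finite fibers.}

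\vskip2mm

Over an arbitrary $K$, these are known for tori \cite{RR} and for adjoint groups of inner type $\mathsf{A}$ \cite{CRR-Size}. For several groups attached to quadratic forms, Chernousov, Rapinchuk and Rapinchuk \cite{CRR-Spinor} deduced them from the finiteness of unramified cohomology, which they established for 2-dimensional global fields. Skew-hermitian forms over quaternion algebras were brought into this framework by Srimathy \cite{Sri} and I.~Rapinchuk \cite{R26}. The works \cite{CRR-Spinor}, \cite{Sri} and \cite{R26} do not cover involutions on algebras of arbitrary index, nor arbitrary isogeny types. Even $\mathrm{SL}_{1,A}$ is treated in \cite{RR} only for $A$ of square-free degree, and over special fields.

It has been observed that the finiteness of unramified cohomology is related to Bass's finite generation conjecture (see \cite{Jac}, \cite{R16}). The aim of this paper is to show that for classical groups, Conjectures 1 and 2 require nothing beyond the motivic form of that conjecture. We only need its version with finite coefficients:

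\vskip2mm

\noindent {\bf Hypothesis (M).} {\it For every $n$ prime to $\mathrm{char}\, K$ and every smooth scheme $Y$ of finite type over $\Z[1/n]$ (over $\mathbb{F}_p$ if $\mathrm{char}\, K = p > 0$), the motivic cohomology groups $H^i(Y,\Z/n(j))$ are finite.}

\vskip2mm

Throughout, $H$ denotes the adjoint group of $G$, $\widetilde{H}$ its simply connected cover, $Z$ the center of $\widetilde{H}$, and $n$ the order of $Z$. {\it We always assume that $n$ is prime to $\mathrm{char}\, K$.} We say that $G$ is {\it of classical type} if $H$ is a product of Weil restrictions of absolutely simple groups of types $\mathsf{A}$, $\mathsf{B}$, $\mathsf{C}$, $\mathsf{D}$ (non-trialitarian) or $\mathsf{G}_2$. There is no condition on the center of $G$ or on its Tits algebras.

\begin{thm}\label{T-Main}
Assume that $\mathrm{char}\, K \neq 2$ and that {\rm (M)} holds. Then Conjectures 1 and 2 are true for every reductive $K$-group of classical type and every divisorial set $V$.
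\end{thm}

By \cite[Theorem 1.1]{CRR-Tori}, it follows under the same assumptions that absolutely almost simple groups of classical type have finite genus. Theorem \ref{T-Main} is deduced from two reduction theorems, neither of which assumes (M). The second applies to groups of all types.

\begin{thm}\label{T-Spin}
Let $p$ be zero or an odd prime. If Conjecture 1 holds for the split groups $\mathrm{Spin}_{2r+1}$, $r \geq 2$, over all finitely generated fields of characteristic $p$, then it holds over these fields for all groups of classical type.
\end{thm}

In \S\ref{S-Unram} we define the set $H^1(K,G)_V$ of unramified torsors, and say that $G$ has {\it property} (U) if this set is finite for all $V$. Property (U) implies both conjectures.

\begin{thm}\label{T-Red}
A reductive $K$-group $G$ has property {\rm (U)} in each of the following cases:

\vskip1mm

\noindent {\rm (a)} every inner form of $\widetilde{H}$ has property {\rm (U)};

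\vskip1mm

\noindent {\rm (b)} Conjecture 1 holds for $G$ and all $V$, and the groups $CH^j(Y)/n$ are finite for all $j$ and all $Y$ as in {\rm (M)}.
\end{thm}

Thus the weak Mordell--Weil property for Chow groups makes Conjecture 2 a consequence of Conjecture 1 for every reductive group. In \cite{RR}, this implication is recorded for adjoint groups only. Our next result shows that some hypothesis on algebraic cycles cannot be avoided.

\begin{thm}\label{T-Three}
Let $X$ be a smooth integral threefold over a finite field of odd characteristic, with function field $K$. Then Conjecture 1 holds over $K$ for all $\mathrm{Spin}_{2r+1}$, $r \geq 2$, and all $V$ if and only if $CH^2(X)/2$ is finite.
\end{thm}

The main tool for Theorem \ref{T-Red} is a class group attached to $H$, which takes over the role played by the Picard group in the treatment of tori in \cite{RR}. We bound it by a Chow group of the scheme of parabolic subgroups, using the norm principle of Gille and Merkurjev. In \S\ref{S-T}, the same group yields Condition (T) of \cite{RR} for isotropic groups over function fields of curves. Theorem \ref{T-Spin} combines the method of \cite{CRR-Spinor}, \cite{Sri} and \cite{R26} with Karpenko's hyperbolicity theorem.

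We stress that we have not been able to settle Conjectures 1 and 2 outright. Hypothesis (M) is open, and Theorem \ref{T-Main} says nothing about trialitarian groups or the types $\mathsf{F}_4$, $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$. The cases that we obtain unconditionally are collected in \S\ref{S-Three}.

\section{Unramified torsors}\label{S-Unram}

By a {\it model} of $K$ we mean an integral affine scheme $X$, smooth over $\Z$ or $\mathbb{F}_p$, with function field $K$. Its set of prime divisors is denoted by $V(X)$, or simply by $V$. Every divisorial set contains such a set. Since $\Pic\, X$ is finitely generated \cite{Kahn-Pic}, it can be made trivial by shrinking $X$.

When working with $G$, we take $X$ so small that $n$ is invertible on $X$ and $G$ extends to a reductive $X$-group scheme, denoted by the same letter. If $\mathrm{char}\, K \neq 2$, we also invert 2. For a smooth $X$-group scheme $M$, a class in $H^i(K,M)$ is {\it unramified} at $v$ if its image in $H^i(K_v,M)$ comes from $\he^i(\cO_v,M)$. We write $H^i(K,M)_V$ for the set of classes unramified at all $v \in V$. Property (U) means that $H^1(K,G)_V$ is finite for all such $X$. Shrinking $X$ enlarges this set, so we may do so freely when proving (U).

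Any class $\xi \in H^1(K,G)$ extends to a torsor over a smaller model, and twisting by that torsor preserves unramified classes. Hence, to show that one of the maps in a cohomology sequence has finite fibers on unramified classes, it suffices to show that it has finite kernel for all inner twists and all models.

\begin{lemma}\label{L-U}
Conjecture 1 holds for $G$ and all $V$ if and only if $H$ has property {\rm (U)}. If $G$ has property {\rm (U)}, then Conjecture 2 holds for $G$.
\end{lemma}
\begin{proof}
Let $\xi \in H^1(K,H)$, and let $G'$ and $H'$ be the corresponding twists. If $\xi$ is unramified at $v$, then $G'$ has good reduction there. Conversely, suppose that $G'$, and hence $H'$, extends to a reductive group scheme over $\cO_v$. The scheme $\mathrm{Isom}(H,H')/H$ is finite \'etale over $\cO_v$, so its $K_v$-point determined by $\xi$ is integral. The preimage of this point in $\mathrm{Isom}(H,H')$ is an $H$-torsor over $\cO_v$ that extends $\xi$. Since $H$ has finite index in its automorphism group, each form corresponds to finitely many $\xi$. This gives the first assertion.

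For the second, choose a model $X$ with $V(X) \subset V$ over which a given $\xi \in H^1(K,G)$ extends. The fiber of the global-to-local map through $\xi$ then lies in $H^1(K,G)_{V(X)}$.
\end{proof}

(That (U) for $G$ also yields Conjecture 1 is needed only in the situations of Theorem \ref{T-Red}, where (U) for $H$ is either assumed or proved along the way. We include (U) for $H$ as part of the conclusion of that theorem.)

We will use two known results. If $m$ is invertible on $X$, then the unramified Brauer group ${}_m\Br(K)_V$ is finite (\cite{CRR-Size}, \cite[Theorem 4.6]{RR}). For a torus $T$, the group $H^1(K,T)_V$ is finite \cite[Proposition 4.4]{RR}.

Let $C$ be the center of $G$, which is smooth by our assumption on $n$. For $v \in V$, let
$$
\partial_v \colon H^1(K_v,Z) \longrightarrow H^0(K^{(v)},Z(-1))
$$
be the residue map. Its kernel is the subgroup of unramified classes.

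\begin{lemma}\label{L-Ab}
The following groups are finite:

\vskip1mm

\noindent {\rm (a)} $H^1(K,C)_V$;

\noindent {\rm (b)} $H^2(K,Z)_V$;

\noindent {\rm (c)} the cokernel of $\partial \colon H^1(K,Z) \to \bigoplus_{v \in V} H^0(K^{(v)},Z(-1))$.

\vskip1mm

\noindent In particular, $\partial$ becomes surjective after shrinking $X$.
\end{lemma}
\begin{proof}
(a) Let $R = C^{\circ}$ and $F = C/R$. The order of $F$ divides $n$. The group $H^1(K,F)_V$ is finite: by inflation-restriction we reduce to $F = \mu_m$, and then use the finite generation of the unit and Picard groups.

Suppose $c \in H^1(K,C)_V$ is the image of $t \in H^1(K,R)$. Since $\he^1(\cO_v,F)$ injects into $H^1(K_v,F)$, the localization of $c$ is also the image of some $t_v \in \he^1(\cO_v,R)$. The difference $t - t_v$ comes from $F(K_v) = F(\cO_v)$, and is therefore unramified. So $t$ lies in the finite group $H^1(K,R)_V$.

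(b) Let $T$ be a maximal torus of a Borel subgroup of the quasi-split inner form of $H$, and consider the isogeny $1 \to Z \to \widetilde{T} \to T \to 1$. The Galois group permutes the simple coroots and the fundamental coweights, so both tori are quasi-trivial. Hence $H^2(K,Z)$ injects into $H^2(K,\widetilde{T}) = \bigoplus_i \Br(K_i)$ for some finite separable extensions $K_i/K$. Unramified classes go to unramified $n$-torsion classes.

(c) We have $Z(-1) = X_*(T)/X_*(\widetilde{T})$. As $X_*(\widetilde{T})$ is a permutation module, $H^0(K^{(v)},X_*(T))$ surjects onto $H^0(K^{(v)},Z(-1))$. Under these surjections, the divisor map on $T(K)$ is compatible with $\partial$. So the cokernel of $\partial$ is a quotient of $\bigoplus_i \Pic(X_i)/n$, where $X_i$ is the normalization of $X$ in $K_i$.
\end{proof}

\section{Adjoint groups of classical type: Proof of Theorem \ref{T-Spin}}\label{S-Classical}

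In this section, the characteristic is not 2. A quadratic form over a finitely generated field $L$ is {\it unramified} at $w$ if over $L_w$ it admits a unimodular lattice. Consider the following condition on $L$:

\vskip2mm

\noindent (Q) \ For every model $Y$ of $L$ and every $m$, there are only finitely many isometry classes of $m$-dimensional forms that are unramified at all $w \in V(Y)$.

\vskip2mm

\begin{lemma}\label{L-Q}
{\rm (a)} Condition {\rm (Q)} holds if and only if Conjecture 1 holds over $L$ for all $\mathrm{Spin}_{2r+1}$, $r \geq 2$.

\noindent {\rm (b)} If $H^j(L,\mu_2)_{V(Y)}$ is finite for all $j$ and $Y$, then {\rm (Q)} holds.

\noindent {\rm (c)} The hypothesis of {\rm (b)} follows from {\rm (M)}.
\end{lemma}
\begin{proof}
(a) Condition (Q) gives (U) for $\mathrm{SO}_{2r+1}$, and Lemma \ref{L-U} applies. Conversely, by Witt cancellation it suffices to prove (Q) for odd $m \geq 5$. The spinor group of an unramified form has good reduction and determines the form up to similarity. A form of odd dimension is determined by its similarity class and its determinant, and the latter lies in the finite group $H^1(L,\mu_2)_{V(Y)}$.

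(b) This argument is from \cite{CRR-Spinor}. Let $W_0$ be the subgroup of unramified classes in the Witt ring of $L$, and let $I$ be the fundamental ideal. By Springer's theorem, $W(\cO_w) \cap I^j(L_w) = I^j(\cO_w)$. So the isomorphism $I^j/I^{j+1} \simeq H^j(L,\mu_2)$ of \cite{OVV} embeds $(W_0 \cap I^j)/(W_0 \cap I^{j+1})$ into $H^j(L,\mu_2)_{V(Y)}$. Hence $W_0/(W_0 \cap I^r)$ is finite for every $r$. If $2^r > 2m$, two $m$-dimensional forms that are congruent modulo $I^r$ are isometric, by the Arason--Pfister Hauptsatz.

(c) Let $\mathcal{H}^j = R^j\varepsilon_*\Z/2$, where $\varepsilon$ is the map from the \'etale site of $Y$ to its Zariski site. By the norm residue theorem, \cite{BO} and \cite[Theorem 1.2]{Geisser}, we have
$$
\Z/2(j) \simeq \tau_{\leq j}R\varepsilon_*\Z/2 \quad \text{and} \quad H^0(Y,\mathcal{H}^j) = H^j(L,\mu_2)_{V(Y)}.
$$
The triangle $\Z/2(j-1) \to \Z/2(j) \to \mathcal{H}^j[-j]$ gives an exact sequence
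$$
H^j(Y,\Z/2(j)) \longrightarrow H^j(L,\mu_2)_{V(Y)} \longrightarrow H^{j+1}(Y,\Z/2(j-1)),
$$
whose outer terms are finite by (M).
\end{proof}

To pass from involutions to quadratic forms, we use the following result.

\begin{thm}[Karpenko \cite{Karp}]\label{T-Karp}
Let $F/K$ be a quadratic field extension, and let $B$ be a central simple $F$-algebra with a non-hyperbolic unitary $F/K$-involution $\tau$. Then there is an extension $K'/K$ such that $F \otimes_K K'$ is a field, $B \otimes_K K'$ is split, and $\tau$ remains non-hyperbolic over $K'$.
\end{thm}

One can take for $K'$ the function field of the Weil restriction to $K$ of the Severi--Brauer variety of any algebra Brauer equivalent to $B$. Indeed, this variety becomes rational over the field provided by the theorem, and a purely transcendental extension cannot make $\tau$ hyperbolic. With this choice, $K'$ does not depend on $\tau$.

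Now let $(A,\sigma)$ be a central simple algebra with involution over $K$, whose center $F$ is $K$ or a quadratic field extension. We call two symmetric elements $u, u' \in A^{\times}$ {\it congruent} if $u' = \sigma(x)ux$ for some $x \in A^{\times}$. Suppose that $(A,\sigma)$ extends to an Azumaya algebra with involution $\mathcal{A}$ whose center is \'etale over $X$. Put $A_v = A \otimes_K K_v$ and $\mathcal{A}_v = \mathcal{A} \otimes \cO_v$. We say that $u$ is {\it unramified} at $v$ if it is congruent in $A_v$ to an element of $\mathcal{A}_v^{\times}$.

\begin{prop}\label{P-Herm}
There is a finitely generated extension $L/K$, depending only on $A$ and $F/K$, with the following property. If $L$ satisfies {\rm (Q)}, then the symmetric elements of $A^{\times}$ that are unramified at all $v \in V$ lie in finitely many congruence classes.
\end{prop}
\begin{proof}
By Witt cancellation, $u$ and $u'$ are congruent if and only if the hermitian form $\langle u,-u' \rangle$ over $(A,\sigma)$ is hyperbolic, that is, if and only if its adjoint involution on $M_2(A)$ is hyperbolic.

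Suppose first that $F = K$. We replace $K$ by $K(t)$ and $A$ by $A \otimes_K K(s)$, where $s^2 = t$, and extend $\sigma$ by $\sigma(s) = -s$. An anisotropic hermitian form $h$ stays anisotropic: if $x = x_rs^r + \cdots + x_0$ with $x_r \neq 0$, then $h(x,x)$ has leading coefficient $(-1)^rh(x_r,x_r) \neq 0$. So elements that were not congruent do not become congruent.

In either case, the involution is now unitary. Let $L$ be the function field described after Theorem \ref{T-Karp}, and let $L'$ be the center of the extended algebra $A_L$. Then $A_L = M_m(L')$, and symmetric elements of the original algebra that become congruent in $A_L$ were congruent to begin with.

Write $\sigma(a) = g^{-1}\,\bar{a}^{\mathrm{t}}\,g$ on $A_L$, where $g$ is a hermitian matrix. Then $u$ and $u'$ are congruent in $A_L$ exactly when the hermitian forms over $L'/L$ with matrices $gu$ and $gu'$ are isometric. By Jacobson's theorem \cite[Ch. 10, Theorem 1.1]{Sch}, this happens exactly when the $2m$-dimensional quadratic forms $q_u(x) = \bar{x}^{\mathrm{t}}gux$ and $q_{u'}$ over $L$ are isometric.

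Choose a model $Y$ of $L$ that is flat over $X$, and so small that $L'/L$ is \'etale over $Y$, the splitting of $A_L$ extends to a splitting of $\mathcal{A}$, and $g$ is invertible. This choice does not involve $u$. By flatness, the restriction to $K$ of any $w \in V(Y)$ is either trivial or equivalent to some $v \in V$. In the first case, $gu$ is unimodular at $w$. In the second, $\cO_v \subset \cO_w$, so $gu$ is isometric over $L_w$ to a unimodular form as soon as $u$ is unramified at $v$. Thus the forms $q_u$ in question are unramified on $V(Y)$, and (Q) applies.
\end{proof}

\begin{prop}\label{P-Adj}
Suppose that all finitely generated extensions of $K$ satisfy {\rm (Q)}. Then every adjoint $K$-group $H$ of classical type has property {\rm (U)}.
\end{prop}
\begin{proof}
By Shapiro's lemma, applied to finite \'etale covers of $X$, we may assume that $H$ is absolutely simple. In type $\mathsf{G}_2$, a torsor is determined by the norm form of an octonion algebra, and we conclude by (Q).

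In the other cases, $H$ is the identity component of $\mathrm{Aut}_F(A_0,\sigma_0)$ for an algebra with involution $(A_0,\sigma_0)$ with center $F$ \cite[\S26]{KMRT}. A class in $H^1(K,H)$ gives a twisted form $(A,\sigma')$ with center $F$, and at most two classes give the same form. If the class is unramified at $v$, then $A_v$ contains a $\sigma'$-stable Azumaya order.

For classes in $H^1(K,H)_V$, the Brauer class of $A$ is therefore unramified. It is killed by $n$ in type $\mathsf{A}$ and by 2 otherwise, so only finitely many algebras $A$ occur. If $F = K \times K$, then $A$ determines $(A,\sigma')$ and we are done.

Otherwise, fix $A$ and one involution $\sigma$ that occurs on it. Shrink $X$ so that $(A,\sigma)$ extends to $\mathcal{A}$ as above and $\Pic\, X = 0$. Any other involution that occurs has the same type as $\sigma$. It is therefore of the form $\sigma_u(a) = u^{-1}\sigma(a)u$ with $u$ symmetric \cite[2.7, 2.18]{KMRT}. Multiplying $u$ by an element of $K^{\times}$ does not change $\sigma_u$, and
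$$
\sigma_{\sigma(x)ux} = \mathrm{Int}(x^{-1}) \circ \sigma_u \circ \mathrm{Int}(x).
$$

Let $v \in V$, with uniformizer $\pi_v$. Azumaya orders are maximal, and all maximal orders of $A_v$ are conjugate. So $\sigma_u$ stabilizes $x\mathcal{A}_vx^{-1}$ for some $x \in A_v^{\times}$. Then $u_1 = \sigma(x)ux$ normalizes $\mathcal{A}_v$. Automorphisms of $\mathcal{A}_v$ over its center are inner, so $u_1 \in c\,\mathcal{A}_v^{\times}$ with $c \in (F \otimes_K K_v)^{\times}$. Since $u_1$ is symmetric, $\sigma(c)/c$ is a unit. As $F/K$ is unramified at $v$, it follows that $c$ is a unit times $\pi_v^{r_v}$ for some $r_v \in \Z$.

Thus $\pi_v^{-r_v}u$ is unramified at $v$, and we may take $r_v = 0$ for almost all $v$. Choose $a \in K^{\times}$ with $v(a) = r_v$ for all $v \in V$. Then $a^{-1}u$ is unramified on $V$, and Proposition \ref{P-Herm} leaves only finitely many possibilities for the isomorphism class of $(A,\sigma_u)$.
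\end{proof}

\noindent {\it Proof of Theorem \ref{T-Spin}.} Combine Lemma \ref{L-Q}(a), Proposition \ref{P-Adj} and Lemma \ref{L-U}. \hfill $\Box$

\vskip2mm

\addtocounter{thm}{1}
\noindent {\bf Remark 3.5.} Only finitely many quadratic extensions of $K$ are unramified on $V$. So, as in \cite[Remark 2.6]{RR}, for absolutely almost simple groups the finiteness statements in Theorems \ref{T-Main} and \ref{T-Spin} extend from inner forms to all non-trialitarian forms.

\section{Class groups of adjoint groups: Proofs of Theorems \ref{T-Red} and \ref{T-Main}}\label{S-Class}

In this section, $G$ is of arbitrary type. For an extension $E/K$, let $\delta \colon H(E) \to H^1(E,Z)$ be the connecting homomorphism. We identify $Z(-1)$ with the quotient of the coweight lattice by the coroot lattice. A cocharacter $\lambda \colon \mathbb{G}_m \to H_E$ then has a class $[\lambda] \in H^0(E,Z(-1))$, and we fix signs so that
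\begin{equation}\label{E-delta}
\delta(\lambda(f)) = [\lambda] \cup (f) \quad \text{for } f \in E^{\times}.
\end{equation}
For $v \in V$, set $\kappa_v = \partial_v \circ \delta$ and $D_v = \kappa_v(H(K_v))$. We define the {\it class group}
$$
\Cl(H,X) = \mathrm{coker}\Big( \kappa \colon H(K) \longrightarrow \bigoplus_{v \in V} D_v \Big).
$$
We begin with a standard form of the Iwasawa decomposition.

\begin{lemma}\label{L-Iwasawa}
Let $P$ be a minimal parabolic subgroup of $G$ over $\cO_v$, with unipotent radical $N$ and Levi subgroup $M$. Let $S$ be the maximal split central torus of $M$. Then every element of $G(K_v)$ can be written as $g_0\lambda(\pi_v)u$ with $g_0 \in G(\cO_v)$, $\lambda \in X_*(S)$ and $u \in N(K_v)$.
\end{lemma}
\begin{proof}
The scheme $G/P$ is proper, and $G(\cO_v)$ acts transitively on $(G/P)(\cO_v)$. Hence $G(K_v) = G(\cO_v)M(K_v)N(K_v)$. The group scheme $M/S$ is anisotropic, so $(M/S)(K_v) = (M/S)(\cO_v)$ (see \cite{Guo}). As $S$ is split, we obtain $M(K_v) = M(\cO_v)S(K_v)$.
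\end{proof}

\begin{prop}\label{P-Ker}
If $\Cl(H,X)$ is finite, then so is the kernel of the map $H^1(K,G)_V \to H^1(K,H)$.
\end{prop}
\begin{proof}
Let $\delta_C \colon H(E) \to H^1(E,C)$ be the connecting map. It is the composition of $\delta$ with the map induced by $Z \to C$. Since $C$ is central, the fibers of $H^1(E,C) \to H^1(E,G)$ are the cosets of $\delta_C(H(E))$. Let $\Lambda_v \subset H^1(K_v,C)$ be the subgroup of unramified classes, and put
$$
\Omega = \{\, c \in H^1(K,C) \mid c_v \in \Lambda_v + \delta_C(H(K_v)) \ \text{ for all } v \in V \,\}.
$$

An element $\xi$ of the kernel is the image of some $c \in H^1(K,C)$. At each $v$, it extends to a $G$-torsor over $\cO_v$. The induced $H$-torsor is trivial over $K_v$, hence trivial, by the Grothendieck--Serre conjecture for discrete valuation rings (\cite{Nis}, \cite{Guo}). So $\xi_v$ is also the image of an element of $\Lambda_v$, which shows that $c \in \Omega$. It therefore suffices to prove that $\Omega/\delta_C(H(K))$ is finite.

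The map $Z \to C$ induces homomorphisms $D_v \to H^1(K_v,C)/\Lambda_v$; denote their images by $\bar{D}_v$. Localization gives a homomorphism
$$
\Omega/\delta_C(H(K)) \longrightarrow \mathrm{coker}\Big( H(K) \to \bigoplus_{v \in V} \bar{D}_v \Big).
$$
Its target is a quotient of $\Cl(H,X)$. Its kernel is a quotient of $H^1(K,C)_V$, which is finite by Lemma \ref{L-Ab}(a).
\end{proof}

We now relate the class group to algebraic cycles. The next statement is the norm principle for $R$-trivial elements.

\begin{thm}[Gille \cite{Gille}, Merkurjev \cite{Mer}]\label{T-Norm}
Let $E/K$ be a finite separable extension, and let $h \in H(E)$ be $R$-equivalent to $1$. Then $\cores_{E/K}\,\delta(h) \in \delta(H(K))$.
\end{thm}

Let $\mathcal{P}$ be the $X$-scheme of all parabolic subgroups of $H$. It is smooth and projective over $X$, and it maps to the scheme of types of parabolic subgroups, which is finite \'etale over $X$.

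Given $P \in \mathcal{P}(E)$, choose a Levi subgroup $M \subset P$. Let $\lambda_P$ be the sum of the fundamental coweights that correspond to the simple roots outside $M$. Since $H$ is adjoint, this is a cocharacter of the center of $M$, defined over $E$. Its class depends only on the type of $P$. The classes $[\lambda_P]$ thus form a section $\omega$ of $Z(-1)$ over $\mathcal{P}$ that comes from the scheme of types.

\begin{lemma}\label{L-Norm}
Let $E/K$ be a finite extension, $P \in \mathcal{P}(E)$ and $f \in E^{\times}$. Then $\cores_{E/K}(\omega(P) \cup (f)) \in \delta(H(K))$.
\end{lemma}
\begin{proof}
If $E/K$ is separable, apply Theorem \ref{T-Norm} to $\lambda_P(f)$ and use (\ref{E-delta}).

In general, let $E_s/K$ be the maximal separable subextension, let $[E:E_s] = p^r$, and put $f' = N_{E/E_s}(f)$. The type of $P$ is defined over $E_s$, and the class in question equals $z = \cores_{E_s/K}(\omega(P) \cup (f'))$. The $E_s$-variety of parabolic subgroups of this type is smooth and has a zero-cycle of degree $p^r$. By \cite[Theorem 9.2]{GLL}, it has such a cycle supported on points with separable residue fields $E_i$. By the projection formula, $p^rz$ is an integral combination of the classes $\cores_{E_i/K}(\omega(P) \cup (f'))$. These lie in $\delta(H(K))$ by the separable case. Since $nz = 0$ and $p \nmid n$, so does $z$.
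\end{proof}

\begin{thm}\label{T-Class}
Let $d = \dim X$. Then $\Cl(H,X)$ is a subquotient of $CH_{d-1}(\mathcal{P})/n$.
\end{thm}
\begin{proof}
We define a homomorphism
$$
\theta \colon Z_{d-1}(\mathcal{P}) \longrightarrow \bigoplus_{v \in V} H^0(K^{(v)},Z(-1)).
$$
Let $y$ be the generic point of an integral closed subscheme of dimension $d-1$. If $y$ lies over some $v \in V$, then $k(y)/K^{(v)}$ is finite, and we let $\theta(y)$ be $\cores_{k(y)/K^{(v)}}\,\omega(y)$, placed at $v$. Otherwise, we set $\theta(y) = 0$.

First, {\it the image of $\theta$ contains every $D_v$}. Apply Lemma \ref{L-Iwasawa} to $H$. The map $\kappa_v$ vanishes on $H(\cO_v)$, and also on $N(K_v)$ because $N$ lifts to $\widetilde{H}$. By (\ref{E-delta}), we have $\kappa_v(\lambda(\pi_v)) = [\lambda]$. So $D_v$ is the image of $X_*(S)$. As $H$ is adjoint, $X_*(S)$ has a basis consisting of the Galois orbit sums of the fundamental coweights outside $M$. These sums are the cocharacters $\lambda_{P'}$, where $P'$ runs through the maximal parabolic $\cO_v$-subgroups containing $P$. The reduction of $P'$ is a $K^{(v)}$-point $y$ of $\mathcal{P}$, and $\theta(y) = [\lambda_{P'}]$.

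Second, {\it $\theta$ sends cycles that are rationally equivalent to zero into $\kappa(H(K))$}. Let $W \subset \mathcal{P}$ be an integral closed subscheme of dimension $d$, with function field $E$, and let $f \in E^{\times}$. If the image of $W$ in $X$ has codimension at least 2, then $\theta(\mathrm{div}\, f) = 0$ by definition.

If the image is a prime divisor $v$, then the generic fiber of $W$ is a projective curve over $K^{(v)}$. On its normalization, $\omega$ comes from the field of constants. Since principal divisors have degree zero, we again get $\theta(\mathrm{div}\, f) = 0$.

Finally, suppose that $W$ dominates $X$, so that $E/K$ is finite. Since $W$ is proper over $X$, the points of its normalization over $v \in V$ correspond to all the extensions $w$ of $v$ to $E$. The compatibility of residues with corestriction shows that the $v$-component of $\theta(\mathrm{div}\, f)$ is
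$$
\sum_{w \mid v} w(f)\, \cores_{E^{(w)}/K^{(v)}}\,\omega \ = \ \partial_v\big( \cores_{E/K}(\omega \cup (f)) \big).
$$
By Lemma \ref{L-Norm}, $\cores_{E/K}(\omega \cup (f)) = \delta(h)$ for some $h \in H(K)$. Hence $\theta(\mathrm{div}\, f) = \kappa(h)$.

It follows that $\theta$ induces a homomorphism from $CH_{d-1}(\mathcal{P})/n$ to
$$
\Big( \bigoplus_{v \in V} H^0(K^{(v)},Z(-1)) \Big) \Big/ \kappa(H(K)),
$$
and that its image contains $\Cl(H,X)$.
\end{proof}

\noindent {\it Proof of Theorem \ref{T-Red}.} By Proposition \ref{P-Ker} and twisting, it suffices to show that $H$ has property (U) and that $\Cl(H',X)$ is finite for all inner forms $H'$ and all $X$. In case (b), this follows from Lemma \ref{L-U} and Theorem \ref{T-Class}.

Consider case (a). The hypothesis is the same for all inner forms, so we may take $H' = H$. Let $\Omega_0$ be the group of $z \in H^1(K,Z)$ with $\partial_v z \in D_v$ for all $v \in V$. Locally, such a $z$ is the sum of an unramified class and an element of $\delta(H(K_v))$. So $\Omega_0/\delta(H(K))$ injects into the finite set $H^1(K,\widetilde{H})_V$. The exact sequence
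$$
\Omega_0/\delta(H(K)) \longrightarrow \Cl(H,X) \longrightarrow \mathrm{coker}\, \partial
$$
and Lemma \ref{L-Ab}(c) show that $\Cl(H,X)$ is finite.

It remains to prove (U) for $H$. By Lemma \ref{L-Ab}(b) and twisting, we need only consider classes $\xi \in H^1(K,H)_V$ with trivial image in $H^2(K,Z)$. We may also assume that $\partial$ is surjective. Lift $\xi$ to $\eta \in H^1(K,\widetilde{H})$. Since $\he^2(\cO_v,Z)$ injects into $H^2(K_v,Z)$, the class $\xi_v$ also has an unramified lift. This lift equals $z_v \cdot \eta_v$ for some $z_v \in H^1(K_v,Z)$, and we can take $z_v = 0$ for almost all $v$. Choose $z \in H^1(K,Z)$ with $\partial_v z = \partial_v z_v$ for all $v \in V$. Then $z \cdot \eta$ is a lift of $\xi$ that lies in the finite set $H^1(K,\widetilde{H})_V$. \hfill $\Box$

\vskip2mm

\noindent {\it Proof of Theorem \ref{T-Main}.} By Lemma \ref{L-Q} and Proposition \ref{P-Adj}, the group $H$ has property (U). This gives Conjecture 1, by Lemma \ref{L-U}. Since $CH^j(Y)/n$ injects into $H^{2j}(Y,\Z/n(j))$, Theorem \ref{T-Red}(b) applies. So $G$ has property (U), and Conjecture 2 follows. \hfill $\Box$

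\section{Condition (T) for isotropic groups}\label{S-T}

Let $K$ be the function field of a smooth geometrically integral curve over a finitely generated field $k$, and let $V_0$ be the set of closed points of the curve. For $V' \subset V_0$, let $G(\mathbb{A}(V'))$ be the restricted product of the groups $G(K_v)$, $v \in V'$, with respect to the $G(\cO_v)$. Condition (T) of \cite{RR} asks for a cofinite subset $V' \subset V_0$ such that
$$
G(\mathbb{A}(V')) = \prod_{v \in V'} G(\cO_v) \cdot G(K).
$$

\begin{thm}\label{T-T}
Suppose that every $K$-simple factor of $H$ is isotropic and that $\Cl(H,X)$ is finite for all $X$. Then $G$ satisfies Condition {\rm (T)}. In particular, under {\rm (M)}, Condition {\rm (T)} holds whenever every $K$-simple factor of $H$ is isotropic.
\end{thm}
\begin{proof}
Choose $X$ over a model of $k$ so that its generic fiber is an affine open subset of the curve. The closed points of this fiber form a subset $V_1 \subset V = V(X)$ that is cofinite in $V_0$. Let $G^{\mathrm{ab}}$ be the quotient torus of $G$ by its derived group, and let
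$$
\nu_v \colon G(K_v) \longrightarrow D_v \times X_*(G^{\mathrm{ab}})
$$
be given by $\kappa_v$ and the valuation map of $G^{\mathrm{ab}}$. Let $\Gamma$ be the cokernel of the map $G(K) \to \bigoplus_{v \in V} \nu_v(G(K_v))$.

We claim that $\Gamma$ is finitely generated. The kernel of $\Gamma \to \Cl(H,X)$ has finite index. An element of this kernel is represented by $(\nu_v(g_v))$, where $\kappa_v(g_v) = \kappa_v(h)$ for some $h \in H(K)$ and all $v$. Then $\delta_C(h)$ lies in the finite group $H^1(K,C)_V$. So, on a subgroup of finite index, we can lift $h$ to $G(K)$ and thereby arrange that all $\kappa_v(g_v)$ vanish.

Write $g_v = g_0\lambda(\pi_v)u$ as in Lemma \ref{L-Iwasawa}. Since $[\lambda] = 0$, the cocharacter $\lambda$ is the sum of a $K_v$-cocharacter that lifts to $\widetilde{H}$ and a $K_v$-cocharacter of $R = C^{\circ}$. The first summand does not contribute to $\nu_v$. Our subgroup therefore lies in the image of the adelic class group of $R$, which is finitely generated \cite[Proposition 3.2]{RR}. This proves the claim.

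Let $V'$ be obtained from $V_1$ by deleting the supports of finitely many generators of $\Gamma$. After multiplying a given $(g_v) \in G(\mathbb{A}(V'))$ on the right by an element of $G(K)$, we may assume that $\nu_v(g_v) = 0$ for all $v \in V'$. In the decomposition $g_v = g_0\lambda(\pi_v)u$, the cocharacter $\lambda$ then lifts to $\widetilde{H}$.

Let $G(K_v)^+$ be the subgroup generated by the $K_v$-points of the unipotent radicals of parabolic $K_v$-subgroups. It contains the image of the $K_v$-points of any split torus of $\widetilde{H}$ \cite[\S6]{BT}. Hence $g_v \in G(\cO_v)u_v$ with $u_v \in G(K_v)^+$, and we may take $u_v = 1$ for almost all $v$.

We conclude by the usual strong approximation argument (cf. \cite{Harder}). By assumption, $G$ has opposite parabolic $K$-subgroups whose images in all simple factors of $H$ are proper. If $N^{\pm}$ are their unipotent radicals, then $N^{\pm}(K_v)$ generate $G(K_v)^+$ \cite[Proposition 6.2]{BT}. The varieties $N^{\pm}$ are affine spaces, and $V'$ is the set of maximal ideals of a Dedekind ring. So $N^{\pm}(K)$ is dense in $N^{\pm}(\mathbb{A}(V'))$, and the closure of $G(K)$ contains $(u_v)$. Since $\prod_v G(\cO_v)$ is open, we obtain $(g_v) \in \prod_v G(\cO_v) \cdot G(K)$.

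The last assertion follows from Theorem \ref{T-Class}.
\end{proof}

\section{Cycles of codimension two: Proof of Theorem \ref{T-Three} and applications}\label{S-Three}

In this section, $X$ is smooth over a finite field of characteristic $p$, and $m$ is prime to $p$. The following facts are well known (cf. \cite{CTK}).

\begin{lemma}\label{L-CH2}
The group $H^3(K,\mu_m^{\otimes 2})_{V(X)}$ is finite if and only if $CH^2(X)/m$ is finite. This is the case if $CH^2(X) \otimes \Q$ is finite-dimensional.
\end{lemma}
\begin{proof}
In the exact sequence of \cite{BO},
$$
\he^3(X,\mu_m^{\otimes 2}) \to H^3(K,\mu_m^{\otimes 2})_{V(X)} \to CH^2(X)/m \to \he^4(X,\mu_m^{\otimes 2}),
$$
the outer terms are finite. This gives the first assertion. By \cite[\S18]{MS}, the $m$-torsion of $CH^2(X)$ is a subquotient of $\he^3(X,\mu_m^{\otimes 2})$. Finally, an abelian group of finite rank with finite $m$-torsion is finite modulo $m$.
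\end{proof}

Both conditions on $CH^2$ pass to open subschemes of $X$.

\vskip2mm

\noindent {\it Proof of Theorem \ref{T-Three}.} Let $X'$ be any smooth threefold with function field $K$. The groups $H^i(X',\mathcal{H}^4)$ are the Kato homology groups of $X'$ with coefficients in $\Z/2$, and they are finite. For smooth projective varieties, this follows from the theorem of Kerz and Saito \cite{KS}. The general case in dimension at most 3 follows by localization and the existence of smooth projective models \cite{CP}.

Suppose that $CH^2(X)/2$ is finite, and let $X' \subset X$ be a model. The group $H^j(K,\mu_2)_{V(X')}$ is finite for $j \leq 2$ by the facts recalled in \S\ref{S-Unram}, for $j = 3$ by Lemma \ref{L-CH2}, and for $j = 4$ by the preceding paragraph. It vanishes for $j \geq 5$. Lemma \ref{L-Q} now gives Conjecture 1 for the spinor groups.

Conversely, assume the conjecture for these groups, so that $K$ satisfies (Q). As $K$ is a $C_4$-field, anisotropic forms over $K$ have dimension at most 16. A form whose second residue at $v$ vanishes is unramified at $v$. Hence only finitely many Witt classes have zero second residue at all $v \in V(X)$.

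Filter the Gersten--Witt complex of $X$ by the subcomplexes $C(I^j)$, whose terms in codimension $c$ are the $(j-c)$-th powers of the fundamental ideals (see \cite[Ch. 9]{Fasel}). By \cite{OVV}, the quotient $C(I^j)/C(I^{j+1})$ is the Gersten complex of $\mathcal{H}^j$. A point of codimension $c$ has a residue field of cohomological dimension $4-c$, so $C(I^5) = 0$. We obtain an exact sequence
$$
H^0(C(I^3)) \longrightarrow H^3(K,\mu_2)_{V(X)} \longrightarrow H^1(X,\mathcal{H}^4).
$$
Its outer terms are finite, and so $CH^2(X)/2$ is finite by Lemma \ref{L-CH2}. \hfill $\Box$

\begin{cor}\label{C-Uncond}
Suppose that $p$ is odd and that $CH^2(X) \otimes \Q$ is finite-dimensional for some model $X$ of $K$.

\vskip1mm

\noindent {\rm (a)} Let $G$ be a reductive $K$-group whose adjoint group is a product of absolutely simple groups of type $\mathsf{G}_2$ or of inner type $\mathsf{A}_{m-1}$, with each $m$ square-free and prime to $p$. Then Conjectures 1 and 2 hold for $G$.

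\vskip1mm

\noindent {\rm (b)} If $\dim X = 3$, then Conjecture 1 holds for all absolutely almost simple groups of type $\mathsf{B}$, and Conjecture 2 holds for all special orthogonal groups of nondegenerate quadratic forms.
\end{cor}
\begin{proof}
(a) The inner forms of $\widetilde{H}$ are products of groups of type $\mathsf{G}_2$ and groups $\mathrm{SL}_{1,A}$ with $A$ of square-free degree $m$. Their torsors inject into $H^3(K,\mu_2)$ and $H^3(K,\mu_m^{\otimes 2})$, respectively (\cite[\S33]{KMRT}, \cite[Theorem 12.2]{MS}), and unramified torsors have unramified invariants. Now apply Lemma \ref{L-CH2} and Theorem \ref{T-Red}(a).

(b) By Lemma \ref{L-CH2}, Theorem \ref{T-Three} and Lemma \ref{L-Q}(a), the field $K$ satisfies (Q). So the special orthogonal groups have property (U), and Lemma \ref{L-U} applies.
\end{proof}

\noindent {\bf Remark 6.3.} The hypothesis of Corollary \ref{C-Uncond} descends from a finite extension of $K$ to $K$, by restriction and corestriction. It holds for a product of at most three curves \cite{Soule}. By \cite{Kahn}, it holds for any product of curves that satisfies the Tate conjecture, and a proof of that conjecture for all abelian varieties over finite fields is given in the preprint \cite{OAI}. Thus part (b) applies to all threefolds dominated by a product of three curves. Granting \cite{OAI}, part (a) applies to every variety that is the image of a product of curves under a generically finite rational map.

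\end{document}
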